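\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\menge}[2]{\{#1\mid #2\}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\bprox}[1]{\overleftarrow{\operatorname{P}}_{\!#1}}
\newcommand{\fprox}[1]{\overrightarrow{\operatorname{P}}_{\!#1}}

\begin{document}

\title{Limits and cluster sets of Bregman proximal paths}
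\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The classical proximal point of a convex function tends to the nearest minimizer as the parameter grows. In 2018, Bauschke, Dao, and Lindstrom obtained analogues for the left and right Bregman proximity operators, provided that the function is coercive and that its solution set is a singleton or lies in the interior of the domain of the kernel. We determine what happens without these hypotheses, and with joint convexity of the Bregman distance weakened to separate convexity. The left path converges exactly when a solution exists. For the right path, the possible cluster sets are precisely the nonempty compact connected subsets of an explicit compact set of solutions, and each of them occurs for a $C^\infty$ function. This gives a necessary and sufficient condition for convergence of all right paths with a given solution set. We work out the condition for the standard entropies.
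\end{abstract}

\section{Introduction}

Our setting is the Euclidean space $X:=\RR^J$. We write $\Gamma_0(X)$ for the proper lower semicontinuous convex functions on $X$, and we use standard facts from \cite{Roc70}. We fix
\begin{equation}
\boxed{\text{$f\in\Gamma_0(X)$ of Legendre type,}\quad U:=\operatorname{int}\dom f,\quad C:=\overline U.}
\end{equation}
The \emph{Bregman distance} of the kernel $f$ is $D_f(x,y):=f(x)-f(y)-\scal{\nabla f(y)}{x-y}$ if $y\in U$, and $+\infty$ otherwise. Our only further assumption is that
\begin{equation}\label{e:standing}
\boxed{\text{$f$ is $C^2$ on $U$, and $D_f(x,\cdot)$ is convex for every $x\in U$.}}
\end{equation}
Call $\theta\in\Gamma_0(X)$ \emph{admissible} if $U\cap\dom\theta\neq\varnothing$. For such $\theta$, for $x\in U$, and for $\gamma>0$, the \emph{left} and \emph{right proximity operators} of \cite{BCN06} are given by
\begin{equation}
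\bprox{\gamma\theta}(x):=\argmin_{y\in X}\big(\gamma\theta(y)+D_f(y,x)\big),\qquad
\fprox{\gamma\theta}(x):=\argmin_{y\in X}\big(\gamma\theta(y)+D_f(x,y)\big).
\end{equation}
As $\gamma$ varies, they trace the left and right \emph{proximal paths}. Both paths stay in $C$, so the relevant optimal value and solution set are
\begin{equation}
m_\theta:=\inf\theta(C)=\inf\theta(U)\quad\text{and}\quad S_\theta:=\menge{z\in C}{\theta(z)=m_\theta}.
\end{equation}
The two infima agree by convexity, and $S_\theta=C\cap\argmin\theta$ whenever the latter set is nonempty.

Bauschke, Dao, and Lindstrom \cite[Theorem~3.5]{BDL} studied the limit $\gamma\uparrow+\infty$ under assumptions on $f$ that include the joint convexity of $D_f$ and imply \eqref{e:standing}. For coercive $\theta$, they showed that both paths are bounded, and that they converge if $\argmin\theta$ is a singleton (which must be understood to lie in $C$) or is contained in $U$. In the second case, the limits are the Bregman projections of $x$ onto $\argmin\theta$. Burachik, Dao, and Lindstrom \cite{BuDL} later carried the asymptotic analysis over to generalized Bregman distances.

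Solutions on the boundary of $U$ are familiar from the theory of central paths. When the regularizer is finite and strictly convex on the solution set, convergence follows from the viscosity selection principle; see \cite{Att96} and \cite{ISC}. The function $D_f(x,\cdot)$, however, tends to $+\infty$ at the boundary. For the Boltzmann--Shannon entropy, it is a weighted logarithmic barrier plus an affine function. Logarithmic central paths converge under strict complementarity \cite{McL} or analyticity \cite{MZ}, but Gilbert, Gonzaga, and Karas \cite{GGK} found ones that oscillate for $C^\infty$ data. Bolte and Pauwels \cite{BP} constructed a Legendre function on a square with a nonconvergent central path for a linear objective, so even the left path needs some hypothesis on $f$. We know of no earlier description of the cluster sets that can occur.

\emph{We describe all possible limiting behaviours of both paths, for every kernel satisfying \eqref{e:standing} and every solution set.} Let $S\subseteq C$ be nonempty, closed, and convex, let $x\in U$, and set
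\begin{equation}\label{e:K}
K(x,S):=\big\{p\in S\;\big|\;(\forall z\in S)\ \ s\mapsto D_f\big(z,p+s(x-p)\big)\text{ is nondecreasing on }\left]0,1\right[\big\}.
\end{equation}
We prove the following.
\begin{enumerate}
\item The left path converges if and only if $S_\theta\neq\varnothing$, and the right path is bounded under the same condition (Theorems~\ref{t:left} and~\ref{t:right}).
\item A set is the cluster set of $\fprox{\gamma\theta}(x)$ for some $\theta$ with $S_\theta=S$ if and only if it is a nonempty compact connected subset of $K(x,S)$ (Theorem~\ref{t:main}).
\item The right path converges for all $\theta$ with $S_\theta=S$ if and only if $S$ is an affine subspace or some $p\in S$ satisfies $f(p+s(x-p))-f(p)=o(s\ln s)$ as $s\downarrow0$. Otherwise, there is a single $C^\infty$ function $\theta$ for which convergence fails at every $x\in U$ (Corollary~\ref{c:criterion}).
\end{enumerate}
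The condition in (iii) holds whenever $S$ meets $U$.

Section~\ref{s:basic} derives the consequences of \eqref{e:standing} at the boundary and analyzes the set $K(x,S)$. The results on the paths are proved in Section~\ref{s:asym}, and Section~\ref{s:ex} treats specific kernels.

\section{Basic properties at the boundary}\label{s:basic}

Write $H:=\nabla^2f$. For $z\in X$, define
\begin{equation}
g_z\colon U\to\RR\colon y\mapsto\scal{\nabla f(y)}{y-z}-f(y),\quad\text{so that}\quad\nabla g_z(y)=H(y)(y-z).
\end{equation}
Then $D_f(z,\cdot)=f(z)+g_z$ on $U$, and $g_z$ depends affinely on $z$. By \eqref{e:standing} and passage to the limit, $g_z$ is convex for every $z\in C$. We also set
\begin{equation}\label{e:ell}
\ell^x_y(z):=\scal{H(y)(y-x)}{z-y}=\scal{\nabla g_x(y)}{z-y}=\scal{\nabla g_z(y)}{x-y}\qquad(y\in U).
\end{equation}
This expression is affine in $z$ and affine in $x$.

We begin with the regularity that \eqref{e:standing} forces on $f$. Item~\ref{k1} is an integrated form of the condition for separate convexity in \cite{BB01}.

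\begin{proposition}\label{p:kernel}
The kernel has the following properties.
\begin{enumerate}
\item\label{k1} If $y\in U$, $z\in C$, and $\lambda\in\left]0,1\right]$, then $H(y)\succeq\lambda H(\lambda y+(1-\lambda)z)$.
\item\label{k2} There is $\alpha>0$ with $H(y)\succeq\alpha(1+\|y\|)^{-1}\operatorname{Id}$ for all $y\in U$, and $f$ is supercoercive.
\item\label{k3} $\dom f=C$, $f$ is strictly convex on $C$, and for $z\in C$ and $y\in U$,
\begin{equation}\label{e:twosided}
\frac{\alpha\|z-y\|^2}{2(1+\|y\|+\|z\|)}\le D_f(z,y)\le\scal{H(y)(z-y)}{z-y}.
\end{equation}
\item\label{k4} For $x\in U$, the lower level sets of $D_f(x,\cdot)$ are compact subsets of $U$.
\item\label{k5} If $Q\subseteq U$ is compact and $W\subseteq U$ is bounded, then there is $\mu>0$ such that, for $x\in Q$ and $y,w\in W$,
\begin{align}
\mu\|w-y\|^2&\le D_f(x,w)-D_f(x,y)-\ell^x_y(w),\label{e:strong}\\
2\mu\|w-y\|^2&\le-\ell^x_y(w)-\ell^x_w(y).\label{e:mono}
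\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{k1}: Put $y_t:=z+t(y-z)$. The derivative of $t\mapsto f(y_t)/t$ is $g_z(y_t)/t^2$. Hence
\[
f(y)-\lambda^{-1}f(y_\lambda)=\int_\lambda^1g_z(y_t)\,t^{-2}\,dt
\]
is a convex function of $y\in U$. Its Hessian is $H(y)-\lambda H(y_\lambda)$.

\ref{k2}: Let $x,y\in U$, and suppose that $U$ contains the closed ball of radius $\rho>0$ about $x$. Then
\begin{equation}\label{e:decomp}
x=\lambda y+(1-\lambda)z\quad\text{with}\quad\lambda=\frac{\rho}{\rho+\|y-x\|}\quad\text{and some }z\in U,
\end{equation}
so $H(y)\succeq\lambda H(x)$. If $\scal{H(y)v}{v}=0$ for some $y$ and some $v\neq0$, it follows that $\scal{H(x)v}{v}=0$ for all $x\in U$. This contradicts the strict convexity of $f$ on $U$. Thus $H$ is positive definite, and fixing $x$ gives the lower bound. By that bound, the derivative of $t\mapsto f(x+tv)$, where $\|v\|=1$ and $x+tv\in U$, is at least $\alpha\ln(1+t)$ minus a constant independent of $v$ and $t\ge0$. Integrating gives supercoercivity.

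\ref{k3}: With $y_t$ as above, $f(y_t)\to f(z)$ as $t\downarrow0$ by \cite[Theorem~7.5]{Roc70}. Taylor's formula and monotone convergence yield
\[
D_f(z,y)=\int_0^1t\scal{H(y_t)(y-z)}{y-z}dt.
\]
Now \ref{k1} and \ref{k2} give \eqref{e:twosided}, and in particular $f(z)<+\infty$. By \ref{k2}, $f$ is strongly convex on bounded convex subsets of $U$. Taking limits along segments extends this to bounded convex subsets of $C$.

\ref{k4}: By \ref{k2}, $\dom f^*=X$, so $\nabla f\colon U\to X$ is a homeomorphism \cite[Theorem~26.5]{Roc70}. We have $D_f(x,y)=f(x)+f^*(\nabla f(y))-\scal{x}{\nabla f(y)}$, and $f^*-\scal{x}{\cdot}$ has compact lower level sets because $x\in U$ \cite[Corollary~14.2.2]{Roc70}.

\ref{k5}: For fixed $y,w$, the function $B\colon z\mapsto g_z(w)-g_z(y)-\scal{\nabla g_z(y)}{w-y}$ is affine and is nonnegative on $C$. Moreover, $B(y)=D_f(y,w)$, and $B(x)$ is the right side of \eqref{e:strong}. By \eqref{e:decomp}, $B(x)\ge\lambda D_f(y,w)$, where $\lambda$ is bounded away from $0$ for $x\in Q$ and $y\in W$. Hence \eqref{e:twosided} gives \eqref{e:strong}. Exchanging $y$ and $w$ and adding gives \eqref{e:mono}.
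\end{proof}

\begin{corollary}\label{c:prox}
Let $\theta$ be admissible, let $x\in U$, and let $\gamma>0$. Then $\bprox{\gamma\theta}(x)$ exists and is unique. The point $w=\fprox{\gamma\theta}(x)$ exists if $m_\theta>-\infty$. Whenever it exists, it is unique, lies in $U$, and satisfies
\begin{equation}\label{e:opt}
(\forall z\in X)\quad\gamma\big(\theta(w)-\theta(z)\big)\le\ell^x_w(z).
\end{equation}
\end{corollary}

\begin{proof}
Since $\theta$ has an affine minorant, the left case follows from Proposition~\ref{p:kernel}\ref{k2} and~\ref{k3}. The right case follows from \ref{k4} and~\ref{k5}, and \eqref{e:opt} is the optimality condition $-\nabla g_x(w)\in\gamma\partial\theta(w)$.
\end{proof}

For the rest of this section, fix $x\in U$. When $x$ is clear from the context, we abbreviate
\begin{equation}
\boxed{\ell_y:=\ell^x_y\quad\text{and}\quad p(s):=(1-s)p+sx\quad\text{for $p\in C$ and $s\in\left]0,1\right[$.}}
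\end{equation}
Note that $p(s)\in U$. Since $\ell_{p(s)}$ is affine and vanishes at $p(s)$,
\begin{equation}\label{e:shift}
\ell_{p(s)}\big(z(s)\big)=(1-s)\big(\ell_{p(s)}(z)-\ell_{p(s)}(p)\big).
\end{equation}
The last expression in \eqref{e:ell} and the convexity of $g_z$ give
\begin{equation}\label{e:fejer}
(\forall y\in U)(\forall z\in C)\quad\ell_y(z)\le D_f(z,x)-D_f(z,y)\le D_f(z,x).
\end{equation}
For jointly convex $D_f$, an estimate of this kind underlies the method of forward projections \cite{BN02}. The same expression shows that, for $p,z\in C$,
\begin{equation}\label{e:deriv}
\frac{d}{ds}D_f\big(z,p(s)\big)=\frac{\ell_{p(s)}(z)}{1-s},
\end{equation}
and by convexity this is nondecreasing in $s$. We can therefore extend $\ell$ to the boundary.

\begin{definition}
For $p,z\in C$ and $\varnothing\neq S\subseteq C$, set
\[
\Lambda(p,z):=\lim_{s\downarrow0}\ell_{p(s)}(z)=\inf_{0<s<1}\frac{\ell_{p(s)}(z)}{1-s}\in\left[-\infty,+\infty\right[,\qquad
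\kappa_x(p):=\Lambda(p,p),\qquad\kappa_x(S):=\inf_{p\in S}\kappa_x(p).
\]
\end{definition}

As an infimum of continuous functions, $\Lambda$ is upper semicontinuous on $C\times C$. Moreover, $\Lambda(y,z)=\ell_y(z)$ for $y\in U$. We have $\kappa_x(p)\ge0$, because
\begin{equation}\label{e:diag}
\ell_{p(s)}(p)=s(1-s)\scal{H(p(s))(x-p)}{x-p}\ge0.
\end{equation}
By \eqref{e:deriv}, the set in \eqref{e:K} is $K(x,S)=\menge{p\in S}{\Lambda(p,\cdot)\ge0\text{ on }S}$. Its counterpart in $U$ is
\[
Z(x,S):=\menge{y\in U}{\ell_y\ge0\text{ on }S}.
\]

\begin{lemma}\label{l:Z}
Let $S\subseteq C$ be nonempty, closed, and convex, and set $K:=K(x,S)$ and $Z:=Z(x,S)$.
\begin{enumerate}
\item\label{z1} $Z$ is bounded, $p(s)\in Z$ whenever $p\in K$, and $K=S\cap\overline Z$. In particular, $K$ is compact.
\item\label{z2} There is $M>0$ such that $\ell_y(p)\le M$ and $|\ell_y(p)-\ell_y(q)|\le M\|p-q\|$ for all $y\in Z$ and $p,q\in K$.
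\end{enumerate}
\end{lemma}

\begin{proof}
\ref{z1}: Fix $z\in S$. By \eqref{e:fejer}, $D_f(z,\cdot)\le D_f(z,x)$ on $Z$, so $Z$ is bounded by \eqref{e:twosided}. If $p\in K$, then $\ell_{p(s)}\ge(1-s)\Lambda(p,\cdot)\ge0$ on $S$. Hence $p(s)\in Z$ and $K\subseteq S\cap\overline Z$. The reverse inclusion follows from the upper semicontinuity of $\Lambda$.

\ref{z2}: Choose $z_0,\dots,z_d\in S$ forming an affine basis of the affine hull of $S$. For $y\in Z$, \eqref{e:fejer} gives $0\le\ell_y(z_i)\le D_f(z_i,x)$. Thus the restrictions of the $\ell_y$ to that affine hull form a bounded family of affine functions.
\end{proof}

The next result identifies $\kappa_x(p)$ as the coefficient of an entropy term in $f$.

\begin{lemma}\label{l:kappa}
Let $p\in C$, and let $S\subseteq C$ be nonempty, closed, and convex.
\begin{enumerate}
\item\label{a1} As $s\downarrow0$, we have $f(p(s))=f(p)+(\kappa_x(p)+o(1))\,s\ln s$ and $D_f(x,p(s))=(\kappa_x(p)+o(1))\ln(1/s)$.
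\item\label{a2} If $p\in K(x,S)\cup\ri S$, then $\kappa_x(p)=\kappa_x(S)$.
\item\label{a3} The conditions $\kappa_x(p)=0$ and $\kappa_x(S)=0$ do not depend on $x\in U$. They hold if $p\in U$ and if $S\cap U\ne\varnothing$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{a1}: Put $F(s):=f(p+s(x-p))$. By \eqref{e:diag}, $sF''(s)\to\kappa_x(p)$, so $F'(s)=(\kappa_x(p)+o(1))\ln s$. A second integration gives the first formula. The second follows from $D_f(x,p(s))=F(1)-F(s)-(1-s)F'(s)$.

\ref{a2}: Let $z\in S$. By convexity and \eqref{e:shift},
\[
D_f(x,z(s))-D_f(x,p(s))\ge(1-s)\Delta_s,\quad\text{where}\quad\Delta_s:=\ell_{p(s)}(z)-\ell_{p(s)}(p).
\]
If $p\in K(x,S)$, then $\Delta_s\ge-D_f(p,x)$ by Lemma~\ref{l:Z}\ref{z1} and \eqref{e:fejer}. If $p\in\ri S$, take $\varepsilon>0$ with $z':=p-\varepsilon(z-p)\in S$. Then $\varepsilon\Delta_s=\ell_{p(s)}(p)-\ell_{p(s)}(z')\ge-D_f(z',x)$ by \eqref{e:diag} and \eqref{e:fejer}. In both cases $\Delta_s$ is bounded below. Dividing by $\ln(1/s)$ and using \ref{a1}, we get $\kappa_x(z)\ge\kappa_x(p)$.

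\ref{a3}: Since $s\ln s<0$, the first formula in \ref{a1} exhibits $x\mapsto\kappa_x(p)$ as a pointwise limit of concave functions. A nonnegative concave function on the open set $U$ vanishes everywhere or nowhere. If $p\in U$, then $\kappa_x(p)=\ell_p(p)=0$. The claims about $S$ now follow from \ref{a2}.
\end{proof}

We can now decide when $K(x,S)$ is a single point. For a closed convex set $A$ that meets $U$, let $\fprox{A}(x)$ be the right Bregman projection, that is, the minimizer of $D_f(x,\cdot)$ on $A$. Singletons count as affine subspaces.

\begin{theorem}\label{t:single}
Let $S\subseteq C$ be nonempty, closed, and convex. Then $K(x,S)\neq\varnothing$, and $K(x,S)$ is a singleton if and only if $\kappa_x(S)=0$ or $S$ is an affine subspace. In that case, its only point is
\begin{equation}\label{e:centre}
c(x,S):=\lim_{s\downarrow0}\fprox{(1-s)S+sx}(x).
\end{equation}
If $S\cap U\neq\varnothing$, then $c(x,S)=\fprox{S}(x)$.
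\end{theorem}

\begin{proof}
Write $K$, $Z$, and $\kappa$ for $K(x,S)$, $Z(x,S)$, and $\kappa_x(S)$.

We first construct points of $K$. Let $b$ be an affine function that is nonnegative and not identically zero on $S$, and let $\eta\in[0,\kappa/2]$. For $s\in\left]0,1/2\right]$, let $q=q_s$ minimize
\[
q\mapsto D_f(x,q(s))-(1-s)\eta\ln b(q)
\]
over $S$, the last term being omitted if $\eta=0$. A minimizer exists because $D_f(x,\cdot)$ grows at least linearly by \eqref{e:twosided}. Differentiating at $q$ towards $z\in S$ gives
\begin{equation}\label{e:tilt}
\ell_{q(s)}(z)\ge\ell_{q(s)}(q)+\eta\Big(\frac{b(z)}{b(q)}-1\Big)\ge(1-s)\kappa+\eta\Big(\frac{b(z)}{b(q)}-1\Big)\ge0.
\end{equation}
Thus $q_s(s)\in Z$. By Lemma~\ref{l:Z}\ref{z1}, the points $q_s$ are bounded, and each of their cluster points $c$ as $s\downarrow0$ lies in $K$. In particular, $K\neq\varnothing$. The left side of \eqref{e:tilt} is at most $D_f(z,x)$, so $b(c)>0$ if $\eta>0$. By upper semicontinuity,
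\begin{equation}\label{e:tiltlim}
(\forall z\in S)\quad\Lambda(c,z)\ge\kappa+\eta\Big(\frac{b(z)}{b(c)}-1\Big).
\end{equation}
If $K$ is a singleton, the case $\eta=0$ proves \eqref{e:centre}. If $S\cap U\neq\varnothing$, then $\fprox{S}(x)\in S\cap Z\subseteq K$ by \eqref{e:opt} for the indicator function of $S$.

Next, let $p,q\in K$. By \eqref{e:mono} with $W=Z$, and by \eqref{e:shift},
\[
2\mu(1-s)\|p-q\|^2\le\ell_{p(s)}(p)-\ell_{p(s)}(q)+\ell_{q(s)}(q)-\ell_{q(s)}(p).
\]
The right side is at most $\ell_{p(s)}(p)+\ell_{q(s)}(q)$, which tends to $2\kappa$ by Lemma~\ref{l:kappa}\ref{a2}. So $p=q$ if $\kappa=0$. If $S$ is an affine subspace, then affine functions that are nonnegative on $S$ are constant on $S$. The right side then vanishes, and again $p=q$.

Finally, suppose that $\kappa>0$, that $S$ is not an affine subspace, and that $K=\{c\}$. The set $S$ has a relative boundary point, which we take to be $c$ if $c\notin\ri S$. Choose $b$ as above that vanishes at this point. Then $b$ is nonconstant on $S$. The construction with $\eta=\kappa/2$ gives $b(c)>0$, so $c\in\ri S$. The function $\Lambda(c,\cdot)$ is finite on $S$, and it is affine there as a pointwise limit of affine functions. It equals $\kappa$ at $c$, and it is at least $\kappa$ on $S$ by \eqref{e:tiltlim} with $\eta=0$. Since $c\in\ri S$, it is identically $\kappa$ on $S$. Now \eqref{e:tiltlim} with $\eta=\kappa/2$ gives $b\le b(c)$ on $S$. Hence $b$ is constant on $S$, a contradiction.
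\end{proof}

\section{Asymptotic behaviour of the paths}\label{s:asym}

All limits and cluster points of paths are taken as $\gamma\uparrow+\infty$.

\begin{lemma}\label{l:cluster}
Let $\theta$ be admissible and let $x\in U$. Every cluster point of $\bprox{\gamma\theta}(x)$ or of $\fprox{\gamma\theta}(x)$ lies in $S_\theta$.
\end{lemma}

\begin{proof}
For $u\in U$, we have $\theta(\bprox{\gamma\theta}(x))\le\theta(u)+D_f(u,x)/\gamma$ and $\theta(\fprox{\gamma\theta}(x))\le\theta(u)+D_f(x,u)/\gamma$. By lower semicontinuity, a cluster point $p\in C$ satisfies $\theta(p)\le\inf\theta(U)=m_\theta$.
\end{proof}

For the left path we use the standard viscosity argument \cite{Att96}. Proposition~\ref{p:kernel}\ref{k3} is what makes it applicable to every solution set.

\begin{theorem}\label{t:left}
Let $\theta$ be admissible and let $x\in U$.
\begin{enumerate}
\item If $S_\theta=\varnothing$, then $\|\bprox{\gamma\theta}(x)\|\to+\infty$.
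\item If $S_\theta\neq\varnothing$, then $\bprox{\gamma\theta}(x)$ converges to the unique minimizer of $D_f(\cdot,x)$ on $S_\theta$, and $\theta(\bprox{\gamma\theta}(x))-m_\theta=o(1/\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Apply Lemma~\ref{l:cluster}.

(ii): On $C$, the function $D_f(\cdot,x)$ is finite, lower semicontinuous, coercive, and strictly convex. So it has a unique minimizer $c$ on $S_\theta$. The point $v_\gamma:=\bprox{\gamma\theta}(x)\in C$ satisfies
\[
\gamma\big(\theta(v_\gamma)-m_\theta\big)+D_f(v_\gamma,x)\le D_f(c,x),
\]
and the first term is nonnegative. Hence the path is bounded, and each cluster point $p$ satisfies $p\in S_\theta$ and $D_f(p,x)\le D_f(c,x)$. Thus $v_\gamma\to c$. The lower semicontinuity of $D_f(\cdot,x)$ then forces the first term to tend to $0$.
\end{proof}

We turn to the right path, and write $\Omega(\theta,x)$ for its set of cluster points.

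\begin{theorem}\label{t:right}
Let $\theta$ be admissible and let $x\in U$.
\begin{enumerate}
\item If $S_\theta=\varnothing$, then $\|\fprox{\gamma\theta}(x)\|\to+\infty$ along those $\gamma$ for which this point exists.
\item If $S_\theta\neq\varnothing$, then $\gamma\mapsto\fprox{\gamma\theta}(x)$ is a continuous path in the bounded set $Z(x,S_\theta)$, and $\Omega(\theta,x)$ is a nonempty compact connected subset of $K(x,S_\theta)$. Moreover,
\begin{equation}\label{e:rate}
\limsup_{\gamma\uparrow+\infty}\gamma\big(\theta(\fprox{\gamma\theta}(x))-m_\theta\big)\le\kappa_x(S_\theta).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Apply Lemma~\ref{l:cluster}.

(ii): Put $w_\gamma:=\fprox{\gamma\theta}(x)$. By \eqref{e:opt} and \eqref{e:fejer},
\begin{equation}\label{e:gap}
(\forall z\in S_\theta)\quad0\le\gamma\big(\theta(w_\gamma)-m_\theta\big)\le\ell_{w_\gamma}(z)\le D_f(z,x).
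\end{equation}
So $w_\gamma\in Z(x,S_\theta)$, and $\Omega(\theta,x)\subseteq K(x,S_\theta)$ by Lemmas~\ref{l:Z} and~\ref{l:cluster}. Combining \eqref{e:mono} with \eqref{e:opt} gives
\begin{equation}\label{e:cont}
2\mu\|w_{\gamma'}-w_\gamma\|^2\le(\gamma'-\gamma)\big(\theta(w_\gamma)-\theta(w_{\gamma'})\big).
\end{equation}
By \eqref{e:gap}, $\theta(w_\gamma)$ is locally bounded in $\gamma$, so the path is continuous. Therefore $\Omega(\theta,x)=\bigcap_n\overline{\menge{w_\gamma}{\gamma\ge n}}$ is a decreasing intersection of nonempty compact connected sets, and it inherits these three properties. If $\gamma_n\uparrow+\infty$ and $w_{\gamma_n}\to p$, then $\limsup_n\ell_{w_{\gamma_n}}(p)\le\Lambda(p,p)=\kappa_x(S_\theta)$ by Lemma~\ref{l:kappa}\ref{a2}. Together with \eqref{e:gap}, this gives \eqref{e:rate}.
\end{proof}

We record one more estimate in the setting of Theorem~\ref{t:right}(ii). If $\gamma\le\gamma'$, then $\theta(w_{\gamma'})\le\theta(w_\gamma)$ by \eqref{e:cont}, so $\ell_{w_\gamma}(w_{\gamma'})\ge0$ by \eqref{e:opt}. Hence \eqref{e:strong} yields
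\begin{equation}\label{e:holder}
\mu\|w_{\gamma'}-w_\gamma\|^2\le D_f(x,w_{\gamma'})-D_f(x,w_\gamma)\qquad(\gamma\le\gamma').
\end{equation}

For the converse of Theorem~\ref{t:right}, we build a convex function from nested data placed at widely separated scales. This general idea is used for planar counterexamples in \cite{BP}. We need only approximate interpolation, which has a short proof in every dimension. Below, $d_S$ is the Euclidean distance to $S$.

\begin{lemma}\label{l:interp}
Let $S\subseteq X$ be nonempty, closed, and convex. For $k\ge1$, let $y_k\in X$, let $\delta_k>0$, and let $\ell_k$ be an affine function that is nonnegative on $S$. Suppose that $d_S(y_k)\to0$ and that $\ell_k(y_l)\ge-\delta_k$ whenever $l\ge k$. Then there exist a convex $C^\infty$ function $\theta\colon X\to\left[0,+\infty\right[$ with zero set $S$ and positive numbers $\gamma_k\uparrow+\infty$ such that, for all $k$,
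\begin{equation}\label{e:interp}
\gamma_k\theta(y_k)\le\delta_k\quad\text{and}\quad\gamma_k\theta\ge-2\ell_k-4\delta_k\ \text{ on }X.
\end{equation}
\end{lemma}

\begin{proof}
Set $h(t):=te^{-1/t}$ for $t>0$ and $h(t):=0$ for $t\le0$. Then $h$ is convex and $C^\infty$, and $h(t)\ge t-1$. Put $\varepsilon_k:=1/k+\sup_{l\ge k}d_S(y_l)$, so that $\varepsilon_k\to0$. Let $\sigma_k$ be the convolution of $\max\{d_S-2\varepsilon_k,0\}$ with a smooth probability density supported in the ball of radius $\varepsilon_k$ about $0$. It is convex, vanishes where $d_S\le\varepsilon_k$, and is positive where $d_S>3\varepsilon_k$. The function
\[
\pi_k:=\sigma_k+2\delta_k\,h(-1-\ell_k/\delta_k)
\]
is nonnegative, convex, and $C^\infty$. It vanishes on $S$ and at $y_l$ for all $l\ge k$, and $\pi_k\ge-2\ell_k-4\delta_k$.

Set $\gamma_0:=0$. Recursively choose $\gamma_k\ge\gamma_{k-1}+1$ so large that all partial derivatives of $\pi_k/\gamma_k$ of order at most $k$ are bounded by $2^{-k}$ on the ball of radius $k$ about $0$, and that $\gamma_j\pi_k(y_j)/\gamma_k\le2^{-k}\delta_j$ for $1\le j<k$. Then $\theta:=\sum_{k\ge1}\pi_k/\gamma_k$ is convex and $C^\infty$, and its zero set is $S$. Finally, $\gamma_k\theta\ge\pi_k$, and $\gamma_j\theta(y_j)=\sum_{k>j}\gamma_j\pi_k(y_j)/\gamma_k\le\delta_j$.
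\end{proof}

Our main result says that Theorem~\ref{t:right} lists every restriction on the cluster set.

\begin{theorem}\label{t:main}
Let $S\subseteq C$ be nonempty, closed, and convex.
\begin{enumerate}
\item\label{m1} For $x\in U$ and $L\subseteq X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L=\Omega(\theta,x)$ for some admissible $\theta$ with $S_\theta=S$;
\item $L$ is a nonempty compact connected subset of $K(x,S)$;
\item $L=\Omega(\theta,x)$ for some convex $\theta\in C^\infty(X)$ with $\argmin\theta=S$.
\end{enumerate}
\item\label{m2} There is a convex $\theta\in C^\infty(X)$ with $\argmin\theta=S$ such that $\Omega(\theta,x)=K(x,S)$ for all $x\in U$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{m1}: The implication (c)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(b) is Theorem~\ref{t:right}(ii). Assume (b), and let $M$ be as in Lemma~\ref{l:Z}\ref{z2}.

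\emph{Step 1: choice of points.} Since $L$ is connected, any two of its points are joined by finite chains in $L$ with arbitrarily small steps. For $i=1,2,\dots$, concatenate chains with steps at most $1/i$ that visit a finite $(1/i)$-net of $L$. This gives a sequence $(q_n)_{n\ge0}$ in $L$ with cluster set $L$ and with $\|q_{n+1}-q_n\|\to0$. For $k\ge1$, set
\[
p_k:=q_{\lfloor\log_2k\rfloor},\qquad y_k:=\frac{kp_k+x}{k+1},\qquad\ell_k:=\ell_{y_k},\qquad\omega_k:=\sup_{n\ge\lfloor\log_2k\rfloor}\|q_{n+1}-q_n\|.
\]
Then $y_k\in Z(x,S)$ by Lemma~\ref{l:Z}\ref{z1}. Also $\omega_k\to0$ and $\|y_k-p_k\|\to0$, so $(y_k)$ has cluster set $L$. From $\ell_k(y_k)=0$ we get $\ell_k(x)=-k\ell_k(p_k)$, and hence
\begin{equation}\label{e:kl}
\ell_k(y_l)=\frac{l\,\ell_k(p_l)-k\,\ell_k(p_k)}{l+1}.
\end{equation}
For $l\ge k$, we have $\ell_k(p_l)\ge0$ and $\|p_l-p_k\|\le(1+\log_2(l/k))\,\omega_k\le2(l/k)\,\omega_k$. Thus
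\[
\ell_k(y_l)\ge\frac{k}{l+1}\big(\ell_k(p_l)-\ell_k(p_k)\big)\ge-2M\omega_k.
\]
For $k\ge2$, convexity and \eqref{e:kl} with $l=k-1$ give
\begin{equation}\label{e:levels}
D_f(x,y_k)-D_f(x,y_{k-1})\le-\ell_k(y_{k-1})\le M\|p_k-p_{k-1}\|+M/k\to0.
\end{equation}
Apply Lemma~\ref{l:interp} with $\delta_k:=2M\omega_k+1/k\to0$ to obtain $\theta$ and $(\gamma_k)$. Put $w_\gamma:=\fprox{\gamma\theta}(x)$ and $v_k:=w_{\gamma_k}$. Let $\mu$ be given by Proposition~\ref{p:kernel}\ref{k5} for $Q=\{x\}$ and $W=Z(x,S)$.

\emph{Step 2: the path at the parameters $\gamma_k$.} Set $T_k:=\gamma_k\theta(v_k)\ge0$ and $E_k:=D_f(x,v_k)-D_f(x,y_k)$. The minimality of $v_k$, together with \eqref{e:strong} and \eqref{e:interp}, gives
\[
\delta_k-T_k\ge E_k\ge\mu\|v_k-y_k\|^2+\ell_k(v_k)\ge\mu\|v_k-y_k\|^2-\tfrac12T_k-2\delta_k.
\]
Hence $\mu\|v_k-y_k\|^2+T_k/2\le3\delta_k$, and consequently $-5\delta_k\le E_k\le\delta_k$. In particular, $(v_k)$ has cluster set $L$.

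\emph{Step 3: the path between these parameters.} By \eqref{e:holder}, $D_f(x,w_\gamma)$ is nondecreasing in $\gamma$, and for $\gamma\in[\gamma_{k-1},\gamma_k]$,
\[
\mu\|w_\gamma-v_{k-1}\|^2\le D_f(x,v_k)-D_f(x,v_{k-1})\le D_f(x,y_k)-D_f(x,y_{k-1})+\delta_k+5\delta_{k-1}.
\]
By \eqref{e:levels}, the left side tends to $0$ as $k\to+\infty$, uniformly in such $\gamma$. Therefore $\Omega(\theta,x)=L$.

\ref{m2}: Choose a sequence $(x_k,p_k)$ in $G:=\menge{(x,p)}{x\in U,\ p\in K(x,S)}$ that has every point of $G$ as a cluster point. Set
\[
y_k:=(1-s_k)p_k+s_kx_k\in Z(x_k,S),\qquad\ell_k:=\ell^{x_k}_{y_k},\qquad\delta_k:=1/k.
\]
Here $s_k\in\left]0,1\right[$ is chosen recursively so small that $\|y_k-p_k\|\le1/k$ and $\ell_j(y_k)\ge-\delta_j$ for all $j<k$. This is possible because $\ell_j(p_k)\ge0$. Let $\theta$ and $(\gamma_k)$ be given by Lemma~\ref{l:interp}.

Fix $(x,p)\in G$ and restrict to a subsequence along which $(x_k,p_k)\to(x,p)$. Write
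\[
x=(1-\lambda_k)x_k+\lambda_ku_k,\quad\text{where}\quad\lambda_k:=\|x-x_k\|^{1/2}+1/k.
\]
Then $\lambda_k\to0$ and $u_k\to x$, so we may assume that $\lambda_k<1$ and $u_k\in U$. The points $v_k:=\fprox{\gamma_k\theta}(x)$ are bounded. By \eqref{e:opt}, \eqref{e:interp}, and $\theta\ge0$,
\[
\ell^x_{v_k}(y_k)\ge\tfrac12(1-\lambda_k)\gamma_k\theta(v_k)-\delta_k\ge-(1-\lambda_k)\ell_k(v_k)-3\delta_k.
\]
On the other hand, $\ell^x$ is affine in $x$, so \eqref{e:fejer} gives
\[
\ell^x_{v_k}(y_k)\le(1-\lambda_k)\ell^{x_k}_{v_k}(y_k)+\lambda_kD_f(y_k,u_k).
\]
We combine these two estimates with \eqref{e:mono} at $x_k$, where $\mu$ is uniform along the subsequence, and obtain
\[
2\mu(1-\lambda_k)\|v_k-y_k\|^2\le3\delta_k+\lambda_kD_f(y_k,u_k).
\]
The numbers $D_f(y_k,u_k)$ are bounded by \eqref{e:twosided}. Hence $v_k\to p$, which shows that $K(x,S)\subseteq\Omega(\theta,x)$. Theorem~\ref{t:right}(ii) gives the reverse inclusion.
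\end{proof}

\begin{corollary}\label{c:criterion}
Let $S\subseteq C$ be nonempty, closed, and convex.
\begin{enumerate}
\item Suppose that $S$ is an affine subspace or that $\kappa_x(S)=0$ for some $x\in U$. Then $\fprox{\gamma\theta}(x)\to c(x,S)$ for every $x\in U$ and every admissible $\theta$ with $S_\theta=S$. In particular, $\fprox{\gamma\theta}(x)\to\fprox{S_\theta}(x)$ whenever $S_\theta\cap U\neq\varnothing$.
\item In every other case, there is a convex $\theta\in C^\infty(X)$ with $\argmin\theta=S$ such that $\fprox{\gamma\theta}(x)$ converges for no $x\in U$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:single} and Lemma~\ref{l:kappa}\ref{a3}, $K(x,S)$ is a singleton for every $x$ in the first case and for no $x$ in the second. Now apply Theorem~\ref{t:right}(ii) and Theorem~\ref{t:main}\ref{m2}, respectively.
\end{proof}

This also identifies the kernels for which the right path behaves as well as the left one.

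\begin{corollary}\label{c:kernel}
Let $x\in U$. The following are equivalent:
\begin{enumerate}
\item $\fprox{\gamma\theta}(x)$ converges for every admissible $\theta$ with $S_\theta\neq\varnothing$;
\item $\fprox{\gamma\theta}(x)$ converges for every coercive convex $\theta\in C^\infty(X)$;
\item $\kappa_x(p)=0$ for every $p\in C$ that is not an extreme point of $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii): A coercive continuous function attains its minimum on $C$.

(ii)$\Rightarrow$(iii): Suppose that $p$ is the midpoint of a nondegenerate compact segment $S\subseteq C$ and that $\kappa_x(p)>0$. Then $\kappa_x(S)>0$ by Lemma~\ref{l:kappa}\ref{a2}. The function provided by Corollary~\ref{c:criterion}(ii) has a nonempty compact set of minimizers. It is therefore coercive, which contradicts (ii).

(iii)$\Rightarrow$(i): Either $S_\theta$ is a singleton, or the points of $\ri S_\theta$ are not extreme in $C$, in which case $\kappa_x(S_\theta)=0$. Apply Corollary~\ref{c:criterion}(i).
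\end{proof}

\section{Examples}\label{s:ex}

If $U=X$, as for the energy $\frac12\|\cdot\|^2$, then $\kappa_x\equiv0$, and both paths converge whenever $\theta$ has a minimizer. We now consider kernels with $U\neq X$. In this section, subscripts denote coordinates.

\begin{example}[separable kernels]\label{ex:sep}
Let $f(y)=\sum_jf_j(y_j)$, where each $f_j$ is a Legendre function on $\RR$ satisfying \eqref{e:standing}. For $e\in\dom f_j$, put $\beta_j(e):=\lim_{t\to e}|t-e|f_j''(t)$. This limit is $0$ at interior points, and it exists at endpoints by Proposition~\ref{p:kernel}\ref{k1}. By \eqref{e:diag},
\[
\kappa_x(p)=\sum_j\beta_j(p_j)\,|x_j-p_j|.
\]
For $J\ge2$, Corollary~\ref{c:kernel} shows that all right paths with $S_\theta\ne\varnothing$ converge if and only if each $\beta_j$ vanishes at each finite endpoint. Both cases occur.
\begin{enumerate}
\item \emph{Boltzmann--Shannon and Fermi--Dirac entropies:} Here $f_j(t)=t\ln t-t$ or $f_j(t)=t\ln t+(1-t)\ln(1-t)$. Then $\beta_j=1$ at every finite endpoint, and $C$ contains no line. Hence the right path converges for all $\theta$ with $S_\theta=S$ if and only if $S$ is a singleton or meets $U$.
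\item \emph{A slightly weaker singularity:} Let $f_j''(t)=1/\big(t\ln(1+1/t)\big)$ for $t>0$. Then $f_j'(t)\to-\infty$ as $t\downarrow0$, so the lower semicontinuous extension of $f_j$ is Legendre with domain $\RR_+$. Since $f_j''$ is decreasing and $tf_j''(t)$ is increasing, $(t-\xi)f_j''(t)$ is increasing for each $\xi>0$. Thus \eqref{e:standing} holds. Now $\beta_j(0)=0$, so the right path converges whenever $S_\theta\neq\varnothing$. The domain is the same orthant as for the Boltzmann--Shannon entropy.
\end{enumerate}
\end{example}

\begin{example}[cluster sets for the Kullback--Leibler divergence]
Let $f$ be the Boltzmann--Shannon entropy. Then
\[
\Lambda(p,z)=\sum_j(x_j-p_j)\Big(1-\frac{z_j}{p_j}\Big),
\]
where $z_j/p_j$ is read as $0$ if $z_j=0$ and as $+\infty$ if $p_j=0<z_j$.
\begin{enumerate}
\item If $J=2$ and $S=\RR_+\times\{0\}$, then $K(x,S)=[x_1,x_1+x_2]\times\{0\}$. The possible cluster sets are the points and the closed subsegments of this segment.
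\item Let $J\ge2$, $S=[\frac12,\frac32]^{J-1}\times\{0\}$, and $x=(1,\dots,1,J-1)$. For $p,z\in S$, each of the first $J-1$ terms of $\Lambda(p,z)$ is at least $-1$, and the last one equals $J-1$. So $K(x,S)=S$. Every nonempty compact connected subset of the cube $S$, including $S$ itself, is thus the cluster set of the right path of a coercive convex $C^\infty$ function.
\item If $J=1$ and $\theta(y)=y$, then $S_\theta=\{0\}$, $\kappa_x(0)=x$, and $\fprox{\gamma\theta}(x)=x/(1+\gamma)$. So equality can hold in \eqref{e:rate} with a positive constant.
\end{enumerate}
\end{example}

\begin{remark}
In Theorem~\ref{t:main}, $C^\infty$ cannot in general be replaced by real analytic; compare \cite{MZ}. Let $f$ be the Boltzmann--Shannon entropy, and let $\theta$ be convex and real analytic on $X$ with $S_\theta\neq\varnothing$. The graph of $t\mapsto\fprox{\theta/t}(x)$ over $\left]0,1\right[$ is bounded by Theorem~\ref{t:right}. It is also semianalytic, being defined by
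\[
0<t<1,\qquad y_j>0,\qquad t(y_j-x_j)+y_j\,\partial_j\theta(y)=0\qquad(1\le j\le J).
\]
Bounded semianalytic sets have finitely many connected components \cite[Section~2]{BM}. This applies to the part of the graph where $y_j<a$, for any $j$ and any $a\in\RR$. Hence no $a$ lies strictly between the lower and upper limits of the $j$th coordinate as $t\downarrow0$, and the path converges.
\end{remark}

\end{document}
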